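\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand\Val{\mathsf{Val}}
\newcommand\Z{\mathbb Z}
\newcommand\Rbar{\overline{\mathbb R}}
\newcommand\arena{\mathcal A}
\newcommand\Bell{\mathcal B}
\newcommand\Zig{\mathcal Z}
\newcommand\Reg{\mathsf{Reg}}
\newcommand\Smp{\mathsf{Smp}}
\newcommand\poly{\mathrm{poly}}
\DeclareMathOperator*{\opt}{opt}
\DeclareMathOperator{\dist}{dist}
\renewcommand\paragraph[1]{\smallskip\noindent\textbf{#1.}}

\title{One-Clock Priced Timed Games\\ Are EXPTIME-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In a priced timed game (PTG), one player tries to reach a target of a
priced timed automaton as cheaply as possible, against an opponent.
Brihaye et al.\ gave a pseudo-polynomial algorithm for one-clock PTGs
whose price-rates take two values among $-d,0,d$. For general one-clock
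PTGs, the value problem was known to be PSPACE-hard, and solvable in
exponential time when prices are written in unary. We prove that it is
EXPTIME-complete. The upper bound allows arbitrary positive and
negative prices in binary. The lower bound holds without resets, for
nonnegative prices in unary. We also classify the problem by the number
of price-rates lying strictly between the extreme ones: it is
pseudo-polynomial with none, PSPACE-complete with one, and
EXPTIME-complete with two.
\end{abstract}

\section{Introduction}

Priced timed games~\cite{ABM04,BCFL04} are a standard model for the
synthesis of cost-optimal real-time controllers. The owner of the
current location chooses a delay and a transition. Delays are charged
at the price-rate of the location, and each transition has a fixed
price. Player~1 wants to reach a target at least cost, and Player~2
wants the opposite. The \emph{value problem} asks whether the optimal
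cost is at most a given threshold. It is undecidable with two
clocks~\cite{GOV}. This paper determines its complexity with one clock.

\paragraph{Related work}
One-clock PTGs with nonnegative prices were shown decidable
in~\cite{BLMR06}, and solvable in exponential time
in~\cite{Rut11,HIM13}. Brihaye, Geeraerts, Krishna, Manasa, Monmege and
Trivedi~\cite{BGK14} allowed negative prices, and solved in
pseudo-polynomial time the \emph{bi-valued} games, which use two rates
from $\{-d,0,d\}$. Arbitrary rates with restricted resets were treated
in~\cite{BGH15,BGH22}. Monmege, Parreaux and Reynier~\cite{MPR25} then
proved decidability for all one-clock games with a bounded clock. Their
algorithm is exponential for unary prices, which gives a doubly
exponential bound for binary prices.

The best lower bound, PSPACE-hardness, is due to Fearnley, Ibsen-Jensen
and Savani~\cite{FIS20}. It uses binary prices and an unbounded number
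of rates. With three rates they obtain NP- and coNP-hardness, and with
$k+2$ rates hardness for level $k$ of the polynomial hierarchy.

\paragraph{Contributions}
We improve both bounds until they meet at EXPTIME, for unary and binary
encodings alike (Theorem~\ref{thm:main}). We then show how far the
algorithm of~\cite{BGK14} extends (Theorem~\ref{thm:rates}). Bi-valued
games have no \emph{inner} rate, that is, no rate strictly between the
extreme ones. All games without inner rates are pseudo-polynomial,
whereas one inner rate already gives PSPACE-completeness and two give
EXPTIME-completeness.

For the lower bounds, we read value functions backwards in time as
signals. A location with an inner rate can sample a signal and remember
it. Driven by a fast periodic signal, such locations iterate an
arithmetic circuit exponentially many times. For the upper bounds, we
extend the sweep of Hansen, Ibsen-Jensen and Miltersen~\cite{HIM13} to
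negative prices, and handle resets by an exact fixed point computation
in finite dimension.

\paragraph{Remark on a conflicting statement}
It is stated in~\cite{BGH22} that simple PTGs can be solved in
pseudo-polynomial time. Since $\mathrm{P}\neq\mathrm{EXPTIME}$,
Theorem~\ref{thm:main} contradicts this. The disagreement can be
checked on Lemma~\ref{lem:unary} alone. That lemma builds acyclic
simple games with $O(\Omega^4)$ locations and integer prices of
magnitude $O(\Omega^2)$, whose value functions have at least a constant
times $\Omega!$ pieces. Our proofs use no result of~\cite{BGH22}
or~\cite{MPR25}.

\section{Reachability-cost games on priced game graphs}

A \emph{priced game graph} has a possibly infinite set $V$ of vertices,
each owned by one of the players, edges with real prices, and a set of
targets. The owner of the current vertex picks the next edge. The cost
of a play is the sum of its prices up to the first target. It is
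$+\infty$ if the play runs forever or gets stuck without meeting a
target. The upper value of a vertex is the infimum over strategies of
Player~1 of the supremum over strategies of Player~2 of the cost. The
lower value is defined with the two operations swapped.

Let $\Rbar=\mathbb R\cup\{\pm\infty\}$. A monotone map $\Phi$ on
$\Rbar^V$ has a greatest fixed point, which dominates every
\emph{post-fixed point} $f\le\Phi(f)$~\cite{Tar55}. By Beki\'c's
principle~\cite{Bek84} it can be computed by blocks: take the greatest
fixed point in some coordinates with the others as parameters, and
substitute.

The Bellman operator $\Bell$ sets $\Bell f(v)=0$ at targets and
$\Bell f(v)=+\infty$ at other vertices without edges. Elsewhere,
$\Bell f(v)=\opt\,(c+f(v'))$ over the edges $v\xrightarrow{c}v'$.
Throughout, $\opt$ means $\inf$ for Player~1 and $\sup$ for Player~2.
The next fact is standard (compare~\cite{MPR25}).

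\begin{lemma}\label{lem:gfp}
The upper and lower values are both equal to the greatest fixed point
of $\Bell$, which we denote by $\Val$.
\end{lemma}
\begin{proof}
The upper value is a post-fixed point, because after the first move
Player~1 may adopt any strategy for the vertex reached. So it is at
most $\Val$. Conversely, let $\theta<\Val(v)$. Player~2 can maintain
that the cost so far plus $\Val$ of the current vertex exceeds
$\theta$, and no move of Player~1 breaks this. So the lower value is at
least $\theta$.\qed
\end{proof}

\begin{theorem}[\cite{BGHM15}]\label{thm:finite}
The values of a finite priced game graph with $n$ vertices, $m$ edges
and integer prices in $[-W,W]$ can be computed in time $O(n^2mW)$.
\end{theorem}

\section{Priced timed games}

A \emph{one-clock PTG} $\arena$ has a finite set of locations, each
owned by a player, some of which are targets. A location $\ell$ has a
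rate $\omega(\ell)\in\Z$ and an invariant. A transition has a source, a
destination, a guard and a price in $\Z$, and it may reset the clock.
Guards and invariants are arbitrary intervals with endpoints in
$\mathbb N\cup\{\infty\}$. In particular, the clock need not be
bounded.

The semantics is the priced game graph on the pairs $(\ell,\nu)$ with
$\nu$ in the invariant of $\ell$. A move consists of a delay
$\delta\ge0$ that respects the invariant, and a transition whose guard
contains $\nu+\delta$. It leads to the destination with clock value
$\nu+\delta$, or $0$ after a reset, and this value must satisfy the
invariant of the destination. The move costs $\omega(\ell)\delta$ plus
the price of the transition. The value problem asks whether
$\Val(\ell,0)\le\theta$.

A game is \emph{simple with horizon $T$} if it has no resets, all its
guards and invariants are $[0,T]$, and each non-target location has a
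transition.

Let $R$ be the set of rates of non-target locations, and put
$r^-=\min(R\cup\{0\})$ and $r^+=\max(R\cup\{0\})$. We include $0$
because time spent after reaching a target is free. A rate $r\in R$ is
\emph{inner} if $r^-<r<r^+$.

\begin{theorem}\label{thm:main}
The value problem for one-clock PTGs is EXPTIME-complete. More
precisely:
\begin{enumerate}
\item The value functions of any one-clock PTG $\arena$, with numbers
  in binary, can be computed in time $2^{\poly(|\arena|)}$.
\item The value problem is EXPTIME-hard for simple games with horizon
  $1$ and nonnegative rates and prices, with all numbers in unary. This
  holds even if only the transitions entering the target have a nonzero
  price.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:rates}
With numbers in binary, the value problem for one-clock PTGs is
\begin{enumerate}
\item solvable in pseudo-polynomial time for games with no inner rate;
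\item PSPACE-complete for games with one inner rate;
\item EXPTIME-complete for games with two inner rates.
\end{enumerate}
The two lower bounds hold for simple games with nonnegative prices,
with the rates $0,1,4$ and with four nonnegative rates, respectively.
\end{theorem}

In all our hard instances the value differs from the threshold. So the
lower bounds also apply to the existence of a winning strategy for the
objective $\mathsf{Reach}({\le}K)$ of~\cite{BGK14}.

\paragraph{Local systems}
Both directions use systems of equations in unknown functions
$v_q\colon[0,T]\to\Rbar$, where $T$ is an integer and the variable $t$
stands for the remaining time. There are finitely many nodes $q$, of
three kinds:
\begin{align*}
\text{line:}\quad & v_q(t)=b_q+r_qt,\\
\text{instantaneous:}\quad & v_q(t)=m_q(t),\\
\text{waiting:}\quad & v_q(t)=\opt_{0\le s\le t}\bigl(r_q(t-s)+m_q(s)\bigr).
\end{align*}
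Here $b_q\in\Rbar$, and the rates $r_q$ are integers in an interval
$[r^-,r^+]$. A node that is not a line has an owner and at least one
edge $q\xrightarrow{c}q'$ with $c\in\Z$, and $m_q=\opt\,(c+v_{q'})$
over these edges. \emph{The solution} of such a \emph{local system} is
its greatest solution. By Lemma~\ref{lem:gfp}, the functions
$t\mapsto\Val(\ell,T-t)$ of a simple game are the solution of a local
system.

Call a function \emph{regular} if it is constantly $+\infty$,
constantly $-\infty$, or real with all difference quotients in
$[r^-,r^+]$.

\begin{lemma}\label{lem:regular}
The solution of a local system is regular, and is the limit of the
iterates of the equations from $+\infty$. It does not change if the
waiting nodes of Player~1 with rate $r^+$, and those of Player~2 with
rate $r^-$, are made instantaneous. Its restriction to $(0,T)$ is the
greatest solution of the system in which $s$ and $t$ range over
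$(0,T)$.
\end{lemma}
\begin{proof}
Minima, maxima and addition of constants preserve regularity. So does
waiting. Indeed, let $v(t)=\inf_{s\le t}(r(t-s)+m(s))$ with $m$ real
and regular, and let $t'>t$. Then $v(t')\le v(t)+r(t'-t)$. Moreover
$r(t'-s)+m(s)$ is at least $v(t)+r(t'-t)$ for $s\le t$, and at least
$m(t)+r^-(t'-t)\ge v(t)+r^-(t'-t)$ for $t\le s\le t'$. Suprema are
symmetric.

The iterates thus form a decreasing sequence of regular functions. Each
component stays at $+\infty$, or converges uniformly to $-\infty$ or to
a real regular function. The equations commute with such limits, so the
limit is the greatest solution. The two modifications do not alter the
iterates. In the first, the optimum is attained at $s=t$. In the
second, omitting $s=0$ has no effect, by continuity.\qed
\end{proof}

\section{Hardness results}

\subsection{Iterating arithmetic circuits}

A \emph{basic circuit} computes a map $\mathbb R^k\to\mathbb R^k$ with
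the gates $\min$, $\max$, negation, and addition of an integer constant
given in binary. An \emph{$M$-circuit} may also multiply by
$\lambda=M/(M+1)$. Balaji et al.~\cite{BKN19} proved that iterating
circuits with gates $\max$ and $+$ is EXPTIME-complete. We follow their
idea of storing a computation in exponentially long numbers. With two
inner rates, however, we have to do so without adding two variables.

\begin{lemma}\label{lem:circuit}
Let $\mathcal L\in\mathrm{EXPTIME}$. From a word $w$ one can compute in
polynomial time integers $M,N$ and an $M$-circuit $\Phi$ such that, for
all $n\ge N$, the first coordinate of $\Phi^n(0)$ is negative if
$w\in\mathcal L$ and positive otherwise. If
$\mathcal L\in\mathrm{PSPACE}$, a basic circuit suffices.
\end{lemma}
\begin{proof}
After conjugating by a translation, we may start from any integer
vector with first coordinate $0$. On values $\pm B$, the gates $\min$,
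$\max$ and negation are Boolean gates. So a basic circuit can perform
one step of a polynomial-space machine and copy its answer bit to the
first coordinate. This proves the last claim. The first takes three
steps.

\emph{Step 1: a long program with long constants.} Encode the
configurations of a one-tape machine for $\mathcal L$ as words
$\sigma\in\{\pm1\}^S$, with $S=2^{\poly(|w|)}$. We arrange that each
bit of the next configuration $\sigma'$ depends only on the bits of
$\sigma$ within constant distance, and that after $S$ steps the first
bit is $-1$ exactly when $w\in\mathcal L$. We simulate the machine by a
straight-line program on a constant number of real variables, initially
$0$. Its instructions are $x\gets\min(y,z)$, $x\gets\max(y,z)$,
$x\gets-y$ and $x\gets x\pm2^{-j}$.

At scale $\varepsilon$, the word $\sigma$ is stored as
$X_1=\varepsilon\sum_{i}\sigma_i2^{-i}$. The program first writes the
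initial configuration at scale $1$. It then performs $S$ rounds, each
producing the next configuration at scale
$\varepsilon'=\varepsilon2^{-S}$. In a round it computes in turn
$X_{i+1}=|X_i|-\varepsilon2^{-i}$. With $\sigma_0=1$, induction gives
\[
X_i=\sigma_{i-1}\,\varepsilon\sum_{j\ge i}\sigma_j2^{-j}.
\]
Hence $|X_i|\ge\varepsilon'$, and clamping $X_i$ to
$[-\varepsilon',\varepsilon']$ yields
$\varepsilon'\sigma_{i-1}\sigma_i$. Boolean operations on
$\pm\varepsilon'$ now give the numbers $\varepsilon'\sigma_i$ and, with
constant lag and memory, the numbers $\varepsilon'\sigma'_i$. These are
written into a variable $Y$, set to $0$ at the start of the round, by
\[
Y\gets\max\bigl(Y-\varepsilon'2^{-i},\
  \min(Y+\varepsilon'2^{-i},\ \varepsilon'\sigma'_i)\bigr).
\]
This adds $\varepsilon'\sigma'_i2^{-i}$ to $Y$, because
$|Y|+\varepsilon'2^{-i}<\varepsilon'$. The program has length
$m=O(S^2)$. Its output has the required sign, and absolute value at
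least $2^{-J}$, where $J=S(S+1)$.

\emph{Step 2: short constants.} Put $D=J+2$, $M=m(D+1)$ and
$\beta=1/\lambda=1+1/M$. For $\gamma\in M^{-D}\Z\cap[-1,1]$, define the
polynomials
\[
U(X)=\gamma\sum_{k<D}M^k(X-1)^k,\qquad
P(X)=\gamma+(MX-M-1)\,\{U\}(X),
\]
where $\{U\}$ is obtained by taking the fractional part of each
coefficient of $U$. The polynomial
$\gamma+(MX-M-1)U=\gamma M^D(X-1)^D$ has integer coefficients, and
hence so does $P$. By construction, $P(\beta)=\gamma$, and the
coefficients $P_0,\dots,P_D$ have absolute value at most $M+2$.

A \emph{scaling} multiplies all variables by $\lambda$. Replace each
instruction $x\gets x+c$ by the following block: for $i=0,\dots,D$, do
$x\gets x+P_i$ and then a scaling. Here $P$ is the polynomial for
$\gamma=\lfloor M^D\lambda^ec\rfloor/M^D$, where $e\le M$ is the number
of scalings before the block.

Consider the state multiplied by $\beta$ to the number of scalings so
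far. On this normalised state, the block adds
$\beta^eP(\beta)=\beta^e\gamma$ to $x$. This differs from $c$ by less
than $3M^{-D}$, since $\beta^M<3$. The other instructions commute with
scalings and are $1$-Lipschitz for the supremum norm. So the final
error is less than $3mM^{-D}<2^{-J}$, and the sign of the output is
preserved.

The new program can be printed in space $\poly(|w|)$. Indeed, each
$P_i$ results from a constant number of rounds of iterated sums,
iterated products and integer divisions on operands of exponential
total length. These operations are computable in logarithmic
space~\cite{CDL01,HAB02}.

\emph{Step 3: an interpreter.} Split each addition into additions of
signed powers of two. Only polynomially many distinct instructions
remain. Let $B$, of polynomial bit-size, exceed the absolute value of
anything that one of them can produce from a state of the program. The
circuit $\Phi$ performs one step of the printing machine on bits
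$\pm B$. For each instruction it has a bit $b$ telling whether that
instruction has just been printed. It executes each assignment
$x\gets x'$ conditionally, as $x\gets\max(\min(b,x'),\min(-b,x))$. Once
the printer has halted, nothing changes. Let $N$ bound its running
time.\qed
\end{proof}

A \emph{network} has variables $y_i(n)$, $n\ge0$, all updated
simultaneously. Below, each $\mu_i$ and $\mu'_i$ is the minimum or the
maximum of two variables. We use three types of network:
\begin{enumerate}
\item[(I)] rules $y_i\gets\mu_i(y)+c_i$, with initial values $0$;
\item[(II)] the same, together with rules $y_i\gets\lambda y_j$;
\item[(III)] rules $y_i\gets\mu_i(y)+\mu'_i(y)$, with initial values in
  $\{0,\pm1\}$.
\end{enumerate}

\begin{corollary}\label{cor:network}
Let $\mathcal L\in\mathrm{EXPTIME}$. From $w$ one can compute in
polynomial time a network of either of the types (II) and (III), an
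integer $N$, and an integer $d\le\poly(|w|)$, such that for all
$n\ge N$ the number $y_1(dn)$ is negative if $w\in\mathcal L$ and
positive otherwise. For $\mathcal L\in\mathrm{PSPACE}$, type~(I)
suffices.
\end{corollary}
\begin{proof}
Remove negations by computing $-y$ alongside every $y$. Pad the circuit
into $d$ layers, take one variable per gate, and identify the last
layer with the inputs. This gives types (I) and (II).

For type (III), first arrange $\Phi$ in layers and carry along a new
variable $u$, initially $1$. Replace each addition of $c$ by an
addition of $cu$, and multiply the outputs of every layer, including
$u$, by $M+1$. This multiplies all states by positive factors. All
multipliers are now integers, which we implement by repeated doubling.
Then proceed as above, using a variable that is constantly $0$ to write
every gate as a sum.\qed
\end{proof}

\subsection{Value functions as signals}

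Fix an integer $\Omega$. We build simple games with rates in
$[0,2\Omega]$, allowing for the moment rational prices of either sign.
The \emph{speed} of a location is its rate minus $\Omega$, and its
\emph{signal} is
\[
v_\ell(t)=\Val(\ell,T-t)-\Omega t .
\]
Signals satisfy the equations of waiting nodes, with speeds in place of
rates, and the target has signal $-\Omega t$. They do not depend on the
horizon $T$, so we regard them as defined for all $t\ge0$. One location
suffices for each of the following operations, also inside a cycle.
\begin{itemize}
\item \emph{Lines.} A location of Player~2 with speed $r$ and a
  transition of price $a$ to the target has signal $a+rt$.
\item \emph{Minimum and maximum.} By Lemma~\ref{lem:regular}, a
  location of Player~1 with speed $\Omega$ takes the minimum of the
  signals of its successors, each shifted by the price of the
  transition. A location of Player~2 with speed $-\Omega$ takes their
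  maximum. These gates are used in~\cite{FIS20}.
\item \emph{Registers.} For $r>0$, a location of Player~1 with speed
  $r$ turns a signal $f$ into
  $\Reg_rf(t)=\inf_{s\le t}(f(s)+r(t-s))$. For $r<0$ we use a location
  of Player~2, and $\Reg_rf$ is the corresponding supremum.
\end{itemize}

The \emph{zigzag} with slope $k$, period $\Lambda$ and valley $(x,y)$
is $Z(t)=y+k\dist(t,x+\Lambda\Z)$. It has a peak at
$(x+\Lambda/2,\,y+k\Lambda/2)$. We call $Z$ \emph{available} on
$[\tau,\tau']$ if two signals agree with it on this interval, one being
at least $Z$ and the other at most $Z$ on the whole of $[0,\tau']$.
Registers of positive speed will always be fed with the first, and
registers of negative speed with the second. If $0<r<k$ and $(x,y)$ is
a valley with $x\ge\tau$, then
\begin{equation}\label{eq:reg}
\Reg_rZ(t)=\min\bigl(Z(t),\,y+r(t-x)\bigr)
\qquad\text{for } x\le t\le\min(x+\Lambda,\tau').
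\end{equation}
Indeed, no $s<x$ is better than $s=x$, and $Z(s)-rs$ is concave on
$[x,t]$. So the register follows the line of slope $r$ from the valley
for a time $\Lambda k/(k+r)>\Lambda/2$. Symmetrically, $\Reg_{-r}Z$
follows the line of slope $-r$ from each peak for the same time.

\subsection{Fast zigzags}

With binary prices, fast zigzags come from folding, essentially as
in~\cite{FIS20}.

\begin{lemma}\label{lem:binary}
A zigzag with slope $\Omega$, period $12$ and a rational valley can be
made available on $[0,T]$ with $O(\log T)$ locations of speeds
$\pm\Omega$, no cycles, and prices of polynomial bit-size.
\end{lemma}
\begin{proof}
Take a valley $(x,y)$ with $-12<x\le0$, and let
$f_\Lambda(t)=\Omega\dist(t,x+\Lambda\Z)$. If
$\Lambda=12\cdot2^j\ge2(T-x)$, then $\pm f_\Lambda$ are lines on
$[0,T]$. The identity
$f_{\Lambda/2}=\min(f_\Lambda,\Omega\Lambda/2-f_\Lambda)$ and its
negative give $\pm f_{\Lambda/2}$ from $\pm f_\Lambda$. The zigzag is
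$y+f_{12}$.\qed
\end{proof}

The prices in this construction have exponentially large ratios. The
next lemma avoids them. Its idea is that the lines of slope $k-1$
through the valleys of zigzags of slope $k$ form a much finer family
than the original lines.

Let $H=240$, $\Omega\ge10$ and $t_*=5H\Omega$. For $10\le k\le\Omega$
put
\[
\eta_k=k!/\Omega!,\qquad
\Gamma_k=\eta_k\bigl(\tfrac1k\Z\times\Z\bigr).
\]
Let $\Zig_k$ be the set of zigzags with slope $k$, period $H\eta_k$,
and a valley $(x,y)\in\Gamma_k$ with $|y|\le kH\eta_k$. It has $O(k^2)$
elements.

\begin{lemma}\label{lem:unary}
In time polynomial in $\Omega$ one can build an acyclic simple game
with $O(\Omega^4)$ locations in which all of $\Zig_{10}$ is available
on $[t_*-2H,t_*+2H]$. Its transitions into the target have integer
prices of magnitude $O(\Omega^2)$, and its other transitions have
price~$0$.
\end{lemma}
\begin{proof}
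Let $\tau'=t_*+2H$ and $\tau_k=5H(\Omega-k)$. By downward induction on
$k$, we make $\Zig_k$ available on $[\tau_k,\tau']$. On $[0,\tau']$, a
member of $\Zig_\Omega$ is a minimum of $O(\Omega)$ maxima of two lines
$y\pm\Omega(t-x)$. These lines have integer coefficients, which settles
the base case.

Suppose that $\Zig_k$ is available, with $k\ge11$. For the analysis,
rescale both axes so that $\eta_k=1$. Let $Z\in\Zig_{k-1}$. It has
slope $k-1$ and period $240/k$. Let $(x,y)$ be any of its valleys. Then
$x\in\frac1{k(k-1)}\Z$, $y\in\frac1k\Z$, $|y|\le240$, and
$Z\le y+120$.

Consider the lines $L_\pm(t)=y\pm(k-1)(t-x)$. Their constant terms lie
in $\frac1k\Z$. Since $k$ and $k-1$ are coprime, each line contains
points of $\Gamma_k=\frac1k\Z\times\Z$, one per unit of time. Choose
such a point $P$ on $L_+$ at a time in $[x-30,x-29]$, and such a point
$Q$ on $L_-$ at a time in $[x-91,x-90]$. The points $P$ and
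$Q-(120,120k)$ lie in $\Gamma_k$, at heights in $[-240k,240k]$. So
$\Zig_k$ contains a zigzag $Z_P$ with valley $P$ and a zigzag $Z_Q$
with peak $Q$. Put
\[
f_+=\Reg_{k-1}Z_P,\qquad f_-=\Reg_{-(k-1)}Z_Q,\qquad
g_x=\max(f_+,f_-).
\]
By~\eqref{eq:reg}, one period after time $\tau_k$ these signals are
$240$-periodic and $k$-Lipschitz. We identify them with their periodic
extensions. Again by~\eqref{eq:reg}, $f_+=L_+$ on $[x-29,x+90]$ and
$f_-=L_-$ on $[x-90,x+29]$. Consequently:
\begin{itemize}
\item for $|t-x|\le120/k$, we have $g_x(t)=y+(k-1)|t-x|=Z(t)$;
\item for $|t-x|\le90$, we have $g_x(t)\ge y+(k-1)|t-x|\ge Z(t)$;
\item on $[x+90,x+150]$, we have
  $g_x\ge f_+\ge y+90(k-1)-60k\ge y+120\ge Z$.
\end{itemize}
So $g_x\ge Z$ everywhere, with equality on one period of $Z$ out of
every $k$. The minimum $g$ of the signals $g_x$ over $k$ consecutive
valleys is therefore equal to~$Z$. It takes $O(k)$ locations and no
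prices.

In the original units, $g=Z$ on $[\tau_k+H,\tau']$, and
$|Z|\le2\Omega H$. Let $E(t)=\Omega(\tau_k+3H-t)$. Then $\max(g,E)$ and
$\min(g,-E)$ make $Z$ available on $[\tau_k+5H,\tau']$.\qed
\end{proof}

\subsection{Sampling}

Fix an integer $K$ with $2\le K\le\Omega$. In the rest of this section,
zigzags have slope $K$ and period $12$, and we assume that those we use
are available at the relevant times. A signal $f$ \emph{carries $(s,a)$
at the point $P=(\tau,y)$} if
\[
f(\tau+u)=y+a+su\qquad\text{for } |u|\le\tfrac12 .
\]
We think of $a$ as data, riding on a line of slope $s$ that passes near
$P$. For an integer $r$ with $1\le|r|\le K/2$, define
\[
\Smp_{r,P}(f)=
\begin{cases}
\Reg_r\max(f,Z), & Z \text{ with valley } P+(-\frac1{4K},-\frac14),
  \text{ if } r>0,\\[2pt]
\Reg_r\min(f,Z), & Z \text{ with peak } P+(-\frac1{4K},\frac14),
  \text{ if } r<0.
\end{cases}
\]

\begin{lemma}\label{lem:sample}
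Let $1\le h\le7$.
\begin{enumerate}
\item Let $f$ carry $(s,a)$ at $P$, with $|s|\le K/2$ and
  $|a|\le\frac18$. Assume that $s\le r$ if $r>0$, and that $s\ge r$ if
  $r<0$. Then $\Smp_{r,P}(f)$ carries $(r,\rho a)$ at $P+(h,rh)$, where
  $\rho=\frac{K-r}{K-s}$ if $r>0$ and $\rho=\frac{K+r}{K+s}$ if $r<0$.
\item Let $K=10$. Let $f$ and $f'$ carry $(2,a)$ and $(-4,a')$ at $P$,
  with $|a|,|a'|\le\frac1{20}$, and let $Z$ have peak $P+(0,\frac14)$.
  Then $\Reg_{-2}\min(f,f',Z)$ carries $(-2,\frac{a+2a'}3)$ at
  $P+(h,-2h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Move $P$ to the origin. Let $r>0$, and let $Z$ have valley
$(-\xi,-\frac14)$ with $0\le\xi\le\frac1{4K}$. For a signal $g\ge Z$,
put $\varphi(u)=g(u)-ru$. If $u\le-\frac12$, then
$\varphi(u)\ge-\frac14+\frac r2\ge\frac14$. On $[\frac12,\frac{15}2]$
the function $Z(u)-ru$ is concave. Its values at the endpoints are at
least $\frac K4-\frac14$ and $\frac{3K}4-\frac12$, so
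$\varphi\ge\frac14$ there too. Hence, if
$\alpha=\min_{|u|\le1/2}\varphi(u)$ is at most $\frac14$, then
$\Reg_rg(t)=\alpha+rt$ on $[\frac12,\frac{15}2]$. The mirror statement
holds for $r<0$.

For item 1, assume $r>0$ by symmetry. For $|u|\le\frac12$ we have
$Z(u)\ge Ku$, with equality if $u\ge-\frac1{4K}$. Thus
\[
\varphi(u)\ge\max\bigl(a+(s-r)u,\ (K-r)u\bigr)\ge\rho a .
\]
Both are equalities at $u=a/(K-s)$, which satisfies
$|u|\le\frac1{4K}$. So $\alpha=\rho a$, and $|\rho a|\le\frac18$
because $0<\rho\le1$.

For item 2, the function $\min(a+2u,a'-4u)+2u$ attains its maximum
$(a+2a')/3$ at $u=(a'-a)/6$. At this point
$f=f'\le\frac1{20}$, whereas $Z\ge\frac14-\frac{10}{60}=\frac1{12}$. So
taking the minimum with $Z$ does not change the maximum.\qed
\end{proof}

\subsection{Simulating a network}

We now prove the lower bounds of Theorems~\ref{thm:main}
and~\ref{thm:rates}, using Corollary~\ref{cor:network}. Fix a starting
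time $t_*$ and an integer $p$ with $1\le p\le K/2$. For $n\ge0$, let
\[
A_n=(t_*+12(n-1),\,0),\qquad B'_n=A_n+(3,-3p),\qquad B_n=A_n+(6,-6p).
\]
Zigzags have period $12$, so the gadgets of Lemma~\ref{lem:sample} at
these points do not depend on $n$, and we drop the index there. We want
signals $Y_i$ such that
\begin{equation}\label{eq:inv}
Y_i\text{ carries }(-p,y_i(n))\text{ at $B'_n$ and at $B_n$, for all }i.
\end{equation}
Below we build from the $Y_j$ signals $Y_i^+$ with the following
property: if~\eqref{eq:inv} holds for $n$, then $Y^+_i$ carries
$(-p,y_i(n+1))$ at $B'_{n+1}$ and $B_{n+1}$.

Given these, let $Y^0_i=\Reg_{-p}Z$, where $Z$ has peak
$A_0+(0,y_i(0))$. Since $12K/(K+p)\ge8$, it carries $(-p,y_i(0))$ at
$B'_0$ and $B_0$, by~\eqref{eq:reg}. With the line $W(t)=K(t-t_*)$, we
close the loop by
\[
Y_i=\max\bigl(\min(Y^+_i,W),\ \min(Y^0_i,-W)\bigr).
\]
Within time $\frac12$ of $B'_0$ or $B_0$ we have
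$W\le-11p<Y^0_i<0$, so $Y_i=Y^0_i$ there. Now let $n\ge1$ and
assume~\eqref{eq:inv} for $n-1$. Within time $\frac12$ of $B'_n$ or
$B_n$, at a time $h$ after $A_n$, we have $-W\le-2ph<Y^+_i<0$, so
$Y_i=Y^+_i$ there. Thus~\eqref{eq:inv} follows by induction.

\paragraph{One or two inner rates}
Take a network of type (I) or (II). Multiply the constants $c_i$ by a
positive rational of polynomial bit-size, so that they and all $y_i(n)$
with $n\le dN$ lie in $[-\frac18,\frac18]$. Let $t_*=24$ and
$\Omega=K$, and take the zigzags from Lemma~\ref{lem:binary}.

For a rule $y_i\gets\mu_i(y)+c_i$, let
\[
Y^+_i=\Smp_{-p,A}\bigl(12p+c_i+\Smp_{-p,B}(\mu_i(Y))\bigr).
\]
By Lemma~\ref{lem:sample} with $\rho=1$ and $h=6$, the outer argument
carries $(-p,y_i(n+1))$ at $A_{n+1}$. A second application, with $h=3$
and $h=6$, gives the required property. For type (I) we take $K=2$ and
$p=1$. The rates are then $0,1,4$.

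For type (II) we take $p=4M+3$, $p'=4M+1$ and $K=pp'$. For a rule
$y_i\gets\lambda y_j$, let
\[
Y^+_i=\Smp_{-p,A}\bigl(12+\Smp_{p',B}(Y_j)\bigr).
\]
Since $B_n+(6,6p')=A_{n+1}-(0,12)$, Lemma~\ref{lem:sample} again
applies twice. It multiplies the data by
\[
\frac{K-p'}{K+p}\cdot\frac{K-p}{K+p'}
=\frac{(p-1)(p'-1)}{(p'+1)(p+1)}=\frac M{M+1}=\lambda .
\]
The speeds are $-K,-p,p',K$, so there are two inner rates.

In both cases, let $T$ be the time of $B_{dN}$. The value of the
location $Y_1$ at clock value $0$ is then $\Omega T-6p+y_1(dN)$, and we
take $\Omega T-6p$ as the threshold.

It remains to normalise the prices. Those on cycles are $0$, $12$ or
$12p+c_i$, hence nonnegative. Number the strongly connected components
by a map $\kappa$ that decreases along transitions between components
and is $0$ at the target. Let $C$ bound the absolute values of all
prices, and add $C(\kappa(\ell)-\kappa(\ell'))$ to the price of each
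transition from $\ell$ to $\ell'$. All prices become nonnegative, and
the value at $\ell$ increases by $C\kappa(\ell)$. Finally, multiply the
horizon, the prices of transitions and the adjusted threshold by a
common denominator. This proves the lower bounds of
Theorem~\ref{thm:rates}.

\paragraph{Unary prices}
Take a network of type (III). Divide its initial values by $20$, and
replace its rules by $y_i\gets\frac29(\mu_i(y)+\mu'_i(y))$. This
preserves signs and keeps all data in $[-\frac1{20},\frac1{20}]$. Let
$K=10$, $p=2$ and $C_n=A_n+(10,8)$, and put
\[
f_i=\Smp_{2,B}(\mu_i(Y)),\qquad
f'_i=\Smp_{-4,C}\bigl(\Smp_{2,B'}(\mu'_i(Y))\bigr).
\]
We have $B_n+(6,12)=A_{n+1}$, $B'_n+(7,14)=C_n$ and
$C_n+(2,-8)=A_{n+1}$. By Lemma~\ref{lem:sample}, $f_i$ carries
$(2,\frac23\mu_i(y(n)))$ and $f'_i$ carries
$(-4,\frac12\cdot\frac23\mu'_i(y(n)))$ at $A_{n+1}$. Item 2 of that
lemma gives a signal $Y^+_i$ carrying
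$\frac29(\mu_i+\mu'_i)=y_i(n+1)$, as required. No price was used.

Let $\Omega=240d+11+\lceil\log_2N\rceil$, and take $t_*$ and the
zigzags from Lemma~\ref{lem:unary}. Shrink the whole picture about
$(t_*,0)$ by the factor $20\eta_{10}$ on both axes. This changes no
speed and fixes the line $W$. In the coordinates of the picture,
$\Zig_{10}$ consists of the zigzags with slope $10$, period $12$, and a
valley in $\frac1{200}\Z\times\frac1{20}\Z$ at a height in
$[-120,120]$. These include all the zigzags we have used.

One unit of actual time contains $n=\Omega!/(240\cdot10!)$ periods. By
the choice of $\Omega$, this number is a multiple of $d$ and is at
least $dN$. The point $A_{n+1}$ is therefore $(T,0)$ with $T=t_*+1$. At
time $T$, the signal $\Smp_{2,B}(Y_1)$ is a positive multiple of
$y_1(n)$. So comparing the value of this location with $\Omega T$
decides whether $w\in\mathcal L$.

Only transitions into the target have a price, and these prices are
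polynomially bounded integers. Add a common constant to them and to the
threshold, so that they become nonnegative. Then multiply all rates by
$T$ and set the horizon to $1$. All numbers remain polynomially
bounded, which proves Theorem~\ref{thm:main}(2).

\section{Solving one-clock priced timed games}

We first solve local systems, then games in which the outcome of each
reset is prescribed, and finally arbitrary games.

\subsection{Solving a local system}

A \emph{constant system} has unknowns $v_q\in\Rbar$. Its nodes are
constants $v_q=b_q$, instantaneous nodes $v_q=m_q$, and
\emph{unbounded} nodes. The equation of an unbounded node is
$v_q=\sup_{\delta\ge0}(m_q+\delta)$ for Player~2 and
$v_q=\inf_{\delta\ge0}(m_q-\delta)$ for Player~1, so its value is
always infinite. At $t=0$, a local system is a constant system. An edge
$q\xrightarrow{c}q'$ is \emph{tight} if $v_q=c+v_{q'}$.

\begin{lemma}\label{lem:constant}
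In the greatest solution of a constant system, each finite $v_q$ equals
some $b_{q'}$ plus the price of a simple path from $q$ to $q'$.
\end{lemma}
\begin{proof}
Otherwise no constant is reachable from $q$ along tight edges. The
nodes so reachable are then finite and instantaneous. Raising all of
them by a small $\delta>0$ gives a larger post-fixed point, which is
impossible.\qed
\end{proof}

So the greatest solution can be found by trying all assignments of a
simple path or of $\pm\infty$ to each node. This takes exponentially
many trials and polynomial space.

To control the size of numbers, let $\Delta$ be the product of the
positive differences between elements of $R\cup\{0\}$, a set that will
contain all rates of our local systems. A \emph{form of size $j$} is an
affine form whose coefficients, including the constant term, lie in
$\Delta^{-j}\Z$ and have absolute values summing to at most $2^j$.
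There are finitely many such forms in a given set of variables.
Substituting forms of size $j'$ into a form of size $j$ gives a form of
size $j+j'$.

\begin{lemma}\label{lem:sweep}
Consider a local system of length $n$, not counting the constants
$b_q$, which are infinite or rational with at most $\zeta$ bits.
\begin{enumerate}
\item Its finite components are piecewise affine with $2^{\poly(n)}$
  pieces. The intercepts are given by forms of size $2^{\poly(n)}$ in
  the finite $b_q$. The solution can be computed in time
  $2^{\poly(n)}\poly(\zeta)$.
\item Suppose that the waiting nodes have at most one rate strictly
  between $r^-$ and $r^+$. Then the forms have size $\poly(n)$, and
  $v(T)$ can be computed in space $\poly(n,\zeta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sweep, the ranks and the potential below are those
of~\cite{HIM13}. We give a correctness argument that allows negative
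prices, and we keep track of the intercepts.

By Lemma~\ref{lem:regular}, we may assume that no waiting node of
Player~1 has rate $r^+$ and none of Player~2 has rate $r^-$. Compute
$v(0)$ by Lemma~\ref{lem:constant}. Nodes that are infinite at $0$ are
infinite throughout, and edges from finite nodes to them are never
optimal. Delete these nodes and edges.

\emph{Profiles.} Suppose that $v(t_0)$ is known, with $t_0<T$. The
\emph{options} of a node are its edges that are tight at $t_0$,
together with \emph{stop} if it is a line or a waiting node. A
\emph{profile} picks an option at every node. The \emph{rank} of $q$ is
$(r_{q'},k)$ if the profile leads from $q$ along $k$ edges to a node
$q'$ that stops. It is $\infty$ if the profile leads to a cycle. Ranks
are ordered lexicographically, with $\infty$ greatest.

The option stop at $q$ has rank $(r_q,0)$. An edge to $q'$ has the rank
of $q'$, with $k$ increased by one. A \emph{switch} changes the option
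at one node $q$, to an option of smaller rank than $q$ for Player~1, or
of larger rank for Player~2.

For a finite rank $\pi$, let $\psi(\pi)$ be the number of nodes of
Player~2 with rank $\pi$, minus the number of those of Player~1. A
switch moves the rank of $q$ from $\pi$ to some $\pi'$. For Player~1,
$\pi'<\pi$. For Player~2, $\pi'>\pi$, possibly because a cycle is
closed. Any other node whose rank changes leads to $q$, so both its
ranks exceed $\min(\pi,\pi')$. Hence $\psi$ drops by one at
$\min(\pi,\pi')$ and is unchanged below it. Since $\psi$ depends only
on the profile, no sequence of switches repeats a profile.

Perform switches until none is possible. We claim that the set of nodes
of rank $\infty$ is then empty. Its nodes of Player~1 are
instantaneous, and all their tight edges stay in the set. Each of its
nodes of Player~2 has a tight edge staying in the set. So raising these
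nodes slightly, at the single time $t_0$, would give a post-fixed point
above $v$.

\emph{One piece.} Let $s_q$ be the rate in the rank of $q$, and let
$u_q(t)=v_q(t_0)+s_q(t-t_0)$. Let $t_1>t_0$ be the first time at which
an edge not tight at $t_0$ becomes tight for $u$, or $T$ if that comes
first. Since no switch is possible, a node $q$ of Player~1 satisfies
$u_q\le c+u_{q'}$ on $[t_0,t_1]$ for all its edges, and $s_q\le r_q$ if
it is waiting. The reverse inequalities hold for Player~2. For the
chosen option there is equality. We show that $v=u$ on $[t_0,t_1]$.

At a waiting node, for $t\ge t_0$,
\begin{equation}\label{eq:dp}
v_q(t)=\opt\Bigl(v_q(t_0)+r_q(t-t_0),\
   \opt_{t_0\le s\le t}\bigl(r_q(t-s)+m_q(s)\bigr)\Bigr).
\end{equation}
The inequalities and equalities just listed show that $u$
satisfies~\eqref{eq:dp} and the equations of the other nodes on
$[t_0,t_1]$. So replacing $v$ by $\max(u,v)$ on this interval gives a
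post-fixed point, and hence $u\le v$.

Suppose that $v_q(t)-u_q(t)$ has a positive maximum over all $q$ and
all $t\in[t_0,t']$, for some $t'<t_1$. Among the maximising pairs take
the least $t$, and then a node $q$ of least rank. It is not a line. If
$q$ belongs to Player~1 and stops, then~\eqref{eq:dp} gives
$v_q(t)\le u_q(t)$. If it belongs to Player~1 and chooses an edge to
$q'$, then $(q',t)$ is maximising and has smaller rank. Both are
impossible, so $q$ belongs to Player~2.

If $q$ is waiting, the first term of~\eqref{eq:dp} is at most $u_q(t)$.
So there are an edge $q\xrightarrow{c}q'$ and a time $s\in[t_0,t]$,
with $s=t$ if $q$ is instantaneous, such that
\[
v_q(t)=r_q(t-s)+c+v_{q'}(s),\qquad u_q(t)\ge r_q(t-s)+c+u_{q'}(s).
\]
Then $(q',s)$ is maximising, so $s=t$ and the edge is tight for $u$ at
$t$. As $t<t_1$, the edge was tight at $t_0$. Since it is not a switch,
$q'$ has smaller rank than $q$, a contradiction. By continuity, $v=u$
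on $[t_0,t_1]$.

\emph{The sweep.} If $t_1<T$, we continue from $t_1$ with the same
profile, whose edges are still tight. The newly tight edge leads to a
strictly better slope for its owner, so it is a switch. No profile
repeats during the whole sweep. Hence there are at most $2^{\poly(n)}$
switches and pieces.

\emph{Intercepts.} Write $v_q(t)=\alpha_q+s_qt$ on the current piece.
On the first piece, each $\alpha_q$ is some $b_{q'}$ plus a
\emph{short} integer, meaning one of $\poly(n)$ bits. Let $C$ be a
connected component of the undirected graph of edges tight at $t_1$.
The values $v_q(t_1)$ for $q\in C$ differ by short integers. Let
$q\in C$ have slope $s$ on the next piece. There are two cases.
\begin{enumerate}
\item[(A)] Some $q'\in C$ has $s_{q'}=s$. Then the new intercept of $q$
  is $\alpha_{q'}$ plus a short integer.
\item[(B)] No $q'\in C$ has $s_{q'}=s$. Then a switch occurs in $C$, so
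  $C$ contains nodes $q',q''$ with $s_{q'}\ne s_{q''}$: otherwise all
  its tight edges were already tight at $t_0$, and none is a switch.
  For short integers $c,c'$, we have
  $t_1=(\alpha_{q'}-\alpha_{q''}+c)/(s_{q''}-s_{q'})$, and the new
  intercept is $\alpha_{q'}+(s_{q'}-s)t_1+c'$.
\end{enumerate}
Each piece thus adds $\poly(n)$ to the size of the forms. This proves
item~1.

For item 2, let $r$ be the inner rate, if there is one. A node of
another rate that can stop is a line, a node of Player~1 with rate
$r^-$, or a node of Player~2 with rate $r^+$. On every piece, the slope
of such a node is its own rate. So case (B) arises only for $s=r$, and
then $s_{q'},s_{q''}\ne r$. By induction, every intercept for a slope
other than $r$ is some $b_q$ plus a sum of $2^{\poly(n)}$ short
integers, which is again short. Every intercept for the slope $r$ is of
the same kind, or comes from two such intercepts by one use of (B) and
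the addition of a short integer. All forms therefore have size
$\poly(n)$. The sweep needs to store only the current profile, time and
intercepts.\qed
\end{proof}

\subsection{Prescribing the outcome of resets}

Let $L_0$ be the set of locations whose invariant contains $0$. For
$z\in\Rbar^{L_0}$, modify the Bellman operator of $\arena$ so that a
resetting move into $\ell$ uses $z_\ell$ in place of the unknown at
$(\ell,0)$. Let $V_z$ be the greatest fixed point of this operator
$\Bell_z$, and put $F(z)=(V_z(\ell,0))_{\ell\in L_0}$.

\begin{lemma}\label{lem:F}
The map $F$ has the following properties.
\begin{enumerate}
\item It is monotone, and $F(z-\delta)\ge F(z)-\delta$ for every real
  $\delta\ge0$.
\item $\Val=V_{z^*}$, where $z^*$ is the greatest fixed point of $F$.
\item Each finite coordinate of $F(z)$ is given by some form of size
  $j=2^{\poly(|\arena|)}$ in the finite coordinates of $z$. If these
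  are rationals of $\zeta$ bits, then $V_z$ can be computed in time
  $2^{\poly(|\arena|)}\poly(\zeta)$.
\item With at most one inner rate, we may take $j=\poly(|\arena|)$, and
  $F(z)$ can be computed in polynomial space.
\end{enumerate}
\end{lemma}
\begin{proof}
The operator $\Bell_z$ is monotone in $z$, and $V_z-\delta$ is a
post-fixed point of $\Bell_{z-\delta}$. This gives item~1. The function
$V_{z^*}$ is a fixed point of $\Bell$, so $V_{z^*}\le\Val$. Conversely,
let $z=\Val(\cdot,0)$. Then $\Val$ is a fixed point of $\Bell_z$, so
$\Val\le V_z$ and $z\le F(z)$. Hence $z\le z^*$, and item~2 follows.

Let $0=M_0<\dots<M_k$ be $0$ and the finite endpoints of guards and
invariants. As in~\cite{LMS04}, the \emph{regions} are the points
$M_i$, the open intervals between them, and $(M_k,\infty)$. Whether a
transition can be fired, and whether a configuration is stuck, depend
only on the location and the region. The equations for $V_z$ on a
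region involve only that region and later ones. So we compute $V_z$
region by region, from the last to the first. In every region, targets
are the constant $0$, stuck locations are the constant $+\infty$, and a
reset into $\ell$ leads to the constant $z_\ell$.

On $(M_k,\infty)$, the operator preserves functions that do not depend
on the clock. So replacing $V_z(\ell,\cdot)$ by its supremum over this
region gives a post-fixed point, and $V_z$ does not depend on the clock
there. It is thus the greatest solution of a constant system. The
unbounded nodes are the locations of Player~2 with positive rate and
those of Player~1 with negative rate.

Now let $I$ be a bounded region with right endpoint $M_i$ and length
$T\ge0$. Put $t=M_i-\nu$. Each remaining location $\ell$ whose
invariant contains $I$ becomes a waiting node of rate $\omega(\ell)$,
with an edge for each transition that can be fired in $I$. Suppose that
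$\ell$ can also wait beyond $I$ and then move. The optimum over these
moves is $b+\omega(\ell)t$, where $b$ is the limit of $V_z(\ell,\nu)$
as $\nu$ tends to $M_i$ within the next region. We represent them by an
edge of price $0$ to this line.

The result is a local system. By the last claim of
Lemma~\ref{lem:regular}, its solution gives $V_z$ on $I$ also when $I$
is open. Its values at $0$ and $T$ are the limits of $V_z$ at the ends
of $I$. Items 3 and 4 now follow from Lemmas~\ref{lem:constant}
and~\ref{lem:sweep}, since there are polynomially many regions and the
sizes of forms add under substitution. The description by forms does
not use that $z$ is rational.\qed
\end{proof}

\subsection{Computing the greatest fixed point}

Number the coordinates of $z$ from $1$ to $n=|L_0|$. For $0\le k\le n$,
let $G(z_1,\dots,z_k)$ be the greatest fixed point of $F$ in the last
$n-k$ coordinates, the first $k$ being frozen. For $k=0$ this is $z^*$.

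\begin{lemma}\label{lem:bits}
If $z_1,\dots,z_k$ are infinite or rational with at most $\zeta$ bits,
then the finite coordinates of $G(z_1,\dots,z_k)$ are rational with at
most $\poly(|\arena|)\cdot(j+\zeta)$ bits.
\end{lemma}
\begin{proof}
Let $y$ be the vector of these finite coordinates, and freeze all the
others. By Lemma~\ref{lem:F}(1), changing $y$ leaves the infinite
coordinates of $F$ unchanged, and changes the finite ones continuously.
Consider all the equations $E(y')=y'_i$ that hold at $y'=y$, where $E$
is a form of size $j$ with the frozen values substituted.

Suppose that they have another solution $y+e$. For each $\delta$ and
$i$, we have $F_i(y+\delta e)=E(y+\delta e)$ for one of finitely many
forms $E$. If $|\delta|$ is small, continuity forces
$E(y)=F_i(y)=y_i$, and hence $F_i(y+\delta e)=y_i+\delta e_i$. So
$y+\delta e$ and $y-\delta e$ both give fixed points, contradicting the
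maximality of $y$. Thus $y$ is the only solution, and Cramer's rule
gives the bound.\qed
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}(1)}
We compute $G$ by nested binary search, as is done for Tarski fixed
points on finite grids~\cite{DQY}. Let $z=(z_1,\dots,z_k)$ with $k<n$,
and write $G(z)=(y^*,G^*)$, so that $G^*=G(z,y^*)$. Say that
$y\in\Rbar$ \emph{passes} if
\[
y\le F_{k+1}\bigl(z,y,G(z,y)\bigr).
\]
This is tested with one recursive call and one evaluation of $F$.

If $y$ passes, then $(y,G(z,y))$ is a post-fixed point, so $y\le y^*$.
The value $y^*$ itself passes. If $y^*$ is finite and $y=y^*-\delta$
with $\delta>0$, then $(y,G^*-\delta)$ is a post-fixed point by
Lemma~\ref{lem:F}(1). Hence $G^*-\delta\le G(z,y)$, and $y$ passes.

Let $\zeta'$ be the bound of Lemma~\ref{lem:bits}. If $+\infty$ passes,
then $y^*=+\infty$. Otherwise, if $-2^{\zeta'}$ fails, then
$y^*=-\infty$. In the remaining case, $O(\zeta')$ bisection steps
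followed by continued fraction rounding give $y^*$ exactly.

Each level of the recursion multiplies bit-sizes by $\poly(|\arena|)$,
and there are $n$ levels. So all numbers have at most
$j\cdot\poly(|\arena|)^n=2^{\poly(|\arena|)}$ bits. Each call makes
$2^{\poly(|\arena|)}$ recursive calls, and the depth is $n$, so $F$ is
evaluated $2^{\poly(|\arena|)}$ times in all. By Lemma~\ref{lem:F}, we
obtain $z^*$, and then $\Val=V_{z^*}$, in time
$2^{\poly(|\arena|)}$.\qed

\paragraph{Proof of the upper bounds in Theorem~\ref{thm:rates}}
Item 3 follows from Theorem~\ref{thm:main}. With one inner rate, $j$ is
polynomial, so $z^*$ has polynomial bit-size by Lemma~\ref{lem:bits}.
We enumerate all vectors $z$ of that size, infinite entries included,
and test whether $F(z)=z$. We have $\Val(\ell,0)\le\theta$ exactly when
no fixed point found has $z_\ell>\theta$. This takes polynomial space.

Suppose finally that there is no inner rate. After the simplification
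of Lemma~\ref{lem:regular}, every waiting node belongs to Player~1 and
has rate $r^-$, or belongs to Player~2 and has rate $r^+$. On regular
functions, its optimum is attained at $s=0$, so its equation reads
$v_q(t)=r_qt+m_q(0)$. The iterates of a local system at $t\in\{0,T\}$
are therefore those of a constant system with two nodes for each $q$.
Join these systems and that of the last region, replacing each constant
$b$ or $z_\ell$ by the node it stands for. By Beki\'c's principle,
$z^*$ is part of the greatest solution of the resulting constant
system. This system has polynomial size and pseudo-polynomial prices,
and its only constants are $0$ and $+\infty$.

Freeze its unbounded nodes at $+\infty$. What remains is a finite
priced game graph: $+\infty$ is modelled by a loop, and $-\infty$ by a
negative loop of Player~1 with an exit to a target. Solve it by
Theorem~\ref{thm:finite}. Then freeze at $-\infty$ every unbounded node
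whose equation now gives $-\infty$, and repeat until nothing changes.
There are polynomially many rounds. The vectors obtained decrease and
dominate the greatest solution, and the last one is a solution.\qed

\section{Conclusion}

The value problem for one-clock PTGs is EXPTIME-complete. Forbidding
negative prices and resets does not make it easier, and neither does
writing the numbers in unary. Bounding the number of inner rates by one
or by zero does lower the complexity, and the bi-valued games
of~\cite{BGK14} belong to the lowest class.

Two questions remain. Our reduction with two inner rates uses
exponentially large rates, and we do not know the complexity for a
fixed set of four rates. Also, our upper bounds concern values. We have
not studied the complexity of deciding whether Player~1 can attain the
value exactly.

\end{document}
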